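\documentclass[11pt,reqno]{amsart}

\usepackage{amssymb}

\title[Commutative A-loops with middle nucleus of index $2$]{A short proof of the characterization of commutative automorphic loops with middle nucleus of index $2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\def\mnuc#1{N_\mu(#1)}
\def\mlt#1{\mathrm{Mlt}(#1)}
\def\inn#1{\mathrm{Inn}(#1)}
\def\aut#1{\mathrm{Aut}(#1)}
\def\ov#1{\overline{#1}}
\def\wh#1{\widehat{#1}}

\begin{document}

\begin{abstract}
Jedli\v{c}ka, Kinyon and Vojt\v{e}chovsk\'y determined the commutative
automorphic loops whose middle nucleus has index $2$. We prove their theorem
without its case analysis. A two-coset argument shows that only the inner
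mappings $L_{c,c}$ have to be tested, and each of these can be read off the
multiplication table once $c$ is taken as the coset representative. The same
change of representative yields their isomorphism criterion.
\end{abstract}

\maketitle

\section{Introduction}

A set $Q$ with a multiplication and a neutral element $1$ is a \emph{loop} if
the translations $L_x:y\mapsto xy$ and $R_x:y\mapsto yx$ are permutations of
$Q$ for all $x\in Q$. The translations generate the \emph{multiplication group}
$\mlt{Q}$, and the stabilizer of $1$ in $\mlt{Q}$ is the \emph{inner mapping
group} $\inn{Q}$. It contains the mappings
\begin{displaymath}
    L_{x,y}=L_{yx}^{-1}L_yL_x,
\end{displaymath}
and is generated by them when $Q$ is commutative \cite{Bruck}. Following Bruck
and Paige \cite{BP}, we call $Q$ an \emph{A-loop}, or \emph{automorphic}, when
$\inn{Q}\le\aut{Q}$.

The \emph{middle nucleus} $\mnuc{Q}$ is the subgroup of all $a\in Q$ such that
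$(xa)y=x(ay)$ for all $x$, $y\in Q$, that is,
\begin{equation}\label{Eq:Nuc}
    L_{xa}=L_xL_a\quad\text{for all $x\in Q$}.
\end{equation}
A subgroup $G$ of $Q$ has \emph{index $2$} if $Q\setminus G$ is a coset $cG$.
Loops are not assumed to be finite.

Our subject is the main result of Jedli\v{c}ka, Kinyon and Vojt\v{e}chovsk\'y
in \cite{JKV}. They write every commutative loop with middle nucleus of index
$2$ as $G(f)$, for a permutation $f$ of an abelian group $G$, decide when two
such loops are isomorphic, and determine the $f$ for which $G(f)$ is an A-loop
\cite[Corollary 2.3, Propositions 2.5 and 2.7]{JKV}. The work lies in the last
step. There the four-variable identity $L_{x,y}(uv)=L_{x,y}(u)L_{x,y}(v)$ is
split according to the cosets containing the variables, and six cases remain.
Three of them give conditions on $f$, one through a long calculation that is
not printed, and the other checks are left to the reader.

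Later papers treat classes of loops that overlap with this one:
\begin{enumerate}
\item[$\bullet$] Hora and Jedli\v{c}ka \cite{HJ} describe the commutative
    A-loops that are split extensions of a normal subgroup inside the middle
    nucleus by an abelian group; see also Nagy \cite{Nagy}. In index $2$ this
    is the case $t=1$ of Theorem \ref{Th:Main}(iv) below.
\item[$\bullet$] The dihedral-like A-loops of Kinyon, Kunen, Phillips and
    Vojt\v{e}chovsk\'y \cite{KKPV} and Aboras \cite{Aboras} include the case
    where $t=1$ and $G$ has exponent $2$. Aboras and Vojt\v{e}chovsk\'y
    \cite{AV} calculate all standard generators of their inner mapping groups
    and, in the finite case, locate them in a parametrized automorphism group.
\end{enumerate}

We prove all three statements of \cite{JKV} from the definitions. In
\S\ref{Sc:Loops} we obtain the representation and the isomorphism criterion.
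The construction and the basic observations there are those of \cite{JKV}; our
one change is to let the coset representative vary. In \S\ref{Sc:ALoops} we
characterize the A-loops. The step that we believe to be new is Lemma
\ref{Lm:Reduction}, which reduces the problem to the mappings $L_{c,c}$. (It
uses products of translations and automorphisms, a standard device, cf.\
\cite{KJ}.) As a result we need neither the four-variable identity nor a formula
for a general $L_{x,y}$. A single inner mapping is calculated, and all
conditions on $f$ come from it.

\section{Base points in loops with middle nucleus of index $2$}\label{Sc:Loops}

For an abelian group $G$ and a permutation $f$ of $G$, take a disjoint copy
$\ov{G}=\{\ov{x};\;x\in G\}$ of $G$, and let $G(f)$ be the set $G\cup\ov{G}$
with the product
\begin{equation}\label{Eq:Table}
    x*y=xy,\qquad \ov{x}*y=x*\ov{y}=\ov{xy},\qquad \ov{x}*\ov{y}=f(xy).
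\end{equation}
Each of the four blocks of this table is a Latin square, so $G(f)$ is a
commutative loop, in which $G$ has index $2$. Moreover $G\le\mnuc{G(f)}$.
Indeed, if $a\in G$, $p\in\{x,\ov{x}\}$ and $q\in\{y,\ov{y}\}$, then $(p*a)*q$
and $p*(a*q)$ are both equal to $xay$, $\ov{xay}$ or $f(xay)$, according as
none, one or both of $p$, $q$ carry a bar.

\begin{lemma}\label{Lm:Base}
Let $Q$ be a commutative loop, $G\le\mnuc{Q}$ a subgroup of index $2$ in $Q$,
and $c$ any element of $Q\setminus G$. Then $L_c$ interchanges $G$ and
$Q\setminus G$. If we put
\begin{displaymath}
    \ov{x}=cx,\qquad f_c(x)=c(cx)\qquad(x\in G),
\end{displaymath}
then $Q=G(f_c)$.
\end{lemma}
\begin{proof}
Write $Q\setminus G=dG$ and $c=da$ with $a\in G$. Then $cG=d(aG)=Q\setminus G$.
So the permutation $L_c$ interchanges $G$ with its complement, and $f_c$
permutes $G$. For $x$, $y\in G$, using $x\in\mnuc{Q}$ and commutativity, we get
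\begin{displaymath}
    \ov{x}y=c(xy)=\ov{xy},\qquad x\ov{y}=\ov{y}x=\ov{xy},\qquad
    \ov{x}\,\ov{y}=c(x\ov{y})=c\,\ov{xy}=f_c(xy).\qedhere
\end{displaymath}
\end{proof}

We call $c$ the \emph{base point} of this representation. A loop given as
$G(f)$ has base point $\ov{1}$. Moving the base point to $\ov{u}$ replaces $f$
with
\begin{equation}\label{Eq:Move}
    f_{\ov{u}}(x)=\ov{u}*\ov{ux}=f(u^2x).
\end{equation}

\begin{corollary}[{\cite[Corollary 2.3]{JKV}}]\label{Cr:Rep}
A commutative loop $Q$ that has a subgroup of index $2$ satisfies
$[Q:\mnuc{Q}]\le 2$ precisely when it is of the form $G(f)$. If $G(f)$ is not a
group, its middle nucleus is $G$.
\end{corollary}
\begin{proof}
If $[Q:\mnuc{Q}]\le 2$, apply Lemma \ref{Lm:Base} to $G=\mnuc{Q}$, or to the
given subgroup when $Q$ is a group. Conversely, the middle nucleus of $G(f)$
contains $G$. If it contains some $c\notin G$, it contains $G\cup cG$, and
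$G(f)$ is a group.
\end{proof}

Extend each permutation $\psi$ of $G$ to a permutation $\wh{\psi}$ of
$G\cup\ov{G}$ by $\wh{\psi}(\ov{x})=\ov{\psi(x)}$. The first two rules of
\eqref{Eq:Table} are respected by $\wh{\psi}:G(f_1)\to G(f_2)$ exactly when
$\psi\in\aut{G}$, and the third then asks for
$\psi(f_1(xy))=f_2(\psi(xy))$. Hence
\begin{equation}\label{Eq:Hat}
    \wh{\psi}\text{ is an isomorphism }G(f_1)\to G(f_2)
    \iff \psi\in\aut{G}\text{ and }\psi f_1=f_2\psi.
\end{equation}

\begin{proposition}[{\cite[Proposition 2.5]{JKV}}]\label{Pr:Iso}
Two nonassociative loops $G(f_1)$, $G(f_2)$ are isomorphic if and only if there
are $\psi\in\aut{G}$ and $u\in G$ with
\begin{equation}\label{Eq:Iso}
    f_2^{-1}\psi f_1(x)=u^2\psi(x)\quad\text{for all $x\in G$}.
\end{equation}
Here necessarily $u^2=f_2^{-1}\psi f_1(1)$.
\end{proposition}
\begin{proof}
An isomorphism preserves the middle nucleus $G$, so it restricts to some
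$\psi\in\aut{G}$ and sends $\ov{1}$ to some $\ov{u}$. It then sends $\ov{1}*x$
to $\ov{u}*\psi(x)$, and therefore becomes $\wh{\psi}$ when the base point of
$G(f_2)$ is moved to $\ov{u}$. By \eqref{Eq:Move} and \eqref{Eq:Hat}, the
mapping given in this way by a pair $\psi$, $u$ is an isomorphism if and only
if $\psi f_1(x)=f_2(u^2\psi(x))$ for all $x$, which is \eqref{Eq:Iso}.
\end{proof}

\section{Commutative A-loops with middle nucleus of index $2$}\label{Sc:ALoops}

We begin with the reduction to the mappings $L_{c,c}=L_{c^2}^{-1}L_c^2$.

\begin{lemma}\label{Lm:Reduction}
The loop $Q=G(f)$ is an A-loop if and only if $L_{c,c}\in\aut{Q}$ for every
$c\in Q\setminus G$.
\end{lemma}
\begin{proof}
The condition is necessary by definition; assume that it holds. Let $A$ be the
group of automorphisms of $Q$ that map $G$ onto itself. The translations $L_a$,
$a\in G$, form a group by \eqref{Eq:Nuc}, and $A$ normalizes it because
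$\alpha L_a\alpha^{-1}=L_{\alpha(a)}$. Thus
\begin{displaymath}
    K=\{L_a\alpha;\;a\in G,\ \alpha\in A\}
\end{displaymath}
is a group of permutations of $Q$.

Let $c\notin G$. As $L_c$ interchanges $G$ and $Q\setminus G$, we have
$c^2\in G$ and $L_{c,c}\in A$, so $L_c^2=L_{c^2}L_{c,c}\in K$. The coset
$K'=L_cK$ does not depend on $c$, since $L_{ca}=L_cL_a$ for $a\in G$.
Consequently, left multiplication by any $L_c$ with $c\notin G$ interchanges
$K$ and $K'$. These translations generate $\mlt{Q}$, because $Q$ is commutative
and $L_a=L_c^{-1}L_{ca}$ for $a\in G$. Hence $\mlt{Q}\subseteq K\cup K'$.

The elements of $K'$ move $1$ out of $G$, and $L_a\alpha\in K$ sends $1$ to
$a$. So an element of $\mlt{Q}$ that fixes $1$ lies in $A$.
\end{proof}

Since any $c\notin G$ can serve as the base point, it is enough to examine
$L_{c,c}$ for $c=\ov{1}$.

\begin{lemma}\label{Lm:One}
Let $t=f(1)$, define $g$ by $f(x)=g(x)t$, and let $c=\ov{1}$. Then $L_{c,c}$ is
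an automorphism of $G(f)$ if and only if $g\in\aut{G}$ and $g(t)=t$.
\end{lemma}
\begin{proof}
The translation $L_c$ acts by $x\mapsto\ov{x}\mapsto f(x)\mapsto\ov{f(x)}$, so
$L_c^2=\wh{f}$ and $c^2=t$. Therefore $L_{c,c}=L_t^{-1}\wh{f}=\wh{g}$. By
\eqref{Eq:Hat}, this is an automorphism if and only if $g\in\aut{G}$ and
$gf=fg$. For $g\in\aut{G}$ we have $gf(x)=g(g(x))g(t)$ and $fg(x)=g(g(x))t$, so
the last condition says that $g(t)=t$.
\end{proof}

We can now prove the characterization, in all the forms given in \cite{JKV}. As
there, $f^2$ stands for $f\circ f$.

\begin{theorem}[{\cite[Proposition 2.7]{JKV}}]\label{Th:Main}
For a commutative loop $Q$ that has a subgroup of index $2$, the four statements
below are equivalent. In the last three, $G$ is an abelian group and $f$ is a
permutation of $G$.
\begin{enumerate}
\item[(i)] $Q$ is automorphic, and its middle nucleus has index at most $2$.
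\item[(ii)] $Q=G(f)$, where, for all $x$, $y\in G$,
\begin{align}
    &f(xy)=f(x)f(y)f(1)^{-1},\label{Eq:P1}\tag{$P_1$}\\
    &f(x^2)=x^2f(1),\label{Eq:P2}\tag{$P_2$}\\
    &f^2(x)^2f(x)^{-2}=f^2(1).\label{Eq:P3}\tag{$P_3$}
\end{align}
\item[(iii)] $Q=G(f)$, where \eqref{Eq:P1} and \eqref{Eq:P2} hold and
    $f^2(1)=f(1)^2$.
\item[(iv)] $Q=G(f)$ with $f(x)=g(x)t$, where $t\in G$ and $g$ is an
    automorphism of $G$ that fixes $t$ and all squares of $G$.
\end{enumerate}
\end{theorem}
\begin{proof}
By Corollary \ref{Cr:Rep}, each statement implies both that $Q$ is of the form
$G(f)$ and that $[Q:\mnuc{Q}]\le 2$. So let $Q=G(f)$, and write $f(x)=g(x)t$
with $t=f(1)$; this is the only possible choice of $g$ and $t$ in (iv).

We first compare (i) and (iv). Either one implies $g\in\aut{G}$, the former by
Lemma \ref{Lm:One}, so assume this. Then \eqref{Eq:Move} reads
\begin{displaymath}
    f_{\ov{u}}(x)=g(x)\cdot g(u)^2t.
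\end{displaymath}
In words, moving the base point to $\ov{u}$ keeps $g$ and replaces $t$ with
$g(u)^2t$. By Lemma \ref{Lm:One}, applied at this base point,
$L_{\ov{u},\ov{u}}$ is an automorphism if and only if $g$ fixes $g(u)^2t$. As
$g$ is onto, Lemma \ref{Lm:Reduction} shows that $Q$ is an A-loop if and only
if $g$ fixes $x^2t$ for every $x\in G$, that is, fixes $t$ and all squares.
Thus (i) is equivalent to (iv).

Statements (ii) and (iii) are (iv) written in terms of $f$. Indeed,
\eqref{Eq:P1} says that $g\in\aut{G}$, and \eqref{Eq:P2} says that $g$ fixes
all squares. Given these, $f(y)^2=y^2t^2$ for all $y\in G$, and taking $y=f(x)$
shows that the left-hand side of \eqref{Eq:P3} is $t^2=f(1)^2$. Since
$f^2(1)=g(t)t$, both \eqref{Eq:P3} and $f^2(1)=f(1)^2$ amount to $g(t)=t$.
\end{proof}

\begin{remark}
One element $c$ would not suffice in Lemma $\ref{Lm:Reduction}$. If $G$ has
order $3$ and $f(x)=x^{-1}$, then $L_{\ov{1},\ov{1}}$ is an automorphism by
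Lemma $\ref{Lm:One}$, but $g=f$ does not fix all squares, so $G(f)$ is not an
A-loop.
\end{remark}

\end{document}
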